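\documentclass[a4paper,runningheads]{llncs}

\usepackage{amsmath,amssymb,tikz}
\usetikzlibrary{arrows,automata}

\newcommand*\ER{\ensuremath{\exists\mathbb R}}
\newcommand*\AR{\ensuremath{\forall\mathbb R}}
\newcommand*\cls[1]{\textup{\textsf{#1}}}
\newcommand*\dsim{d^{\textup{sim}}}
\newcommand*\dbis{d^{\textup{bis}}}
\newcommand*\Hsim{H^{\textup{sim}}}
\newcommand*\Hbis{H^{\textup{bis}}}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\adv}{adv}
\renewcommand*\epsilon{\varepsilon}

\title{The Complexity of Distances between\\ Concurrent Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Complexity of Distances between Concurrent Stochastic Games}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  Simulation and bisimulation distances tell how well one state of a
  concurrent stochastic game can stand in for another. For turn-based
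  games one can decide in polynomial time whether these distances are
  zero, and Chatterjee, de Alfaro, Majumdar and Raman have asked whether
  this remains true when the players move simultaneously. We answer the
  question by determining the exact complexity: deciding whether a
  distance exceeds a threshold is complete for the existential theory of
  the reals, and telling distance $0$ from distance $1$ is already
  \ER-hard. Hence there is no polynomial-time algorithm unless
  $\cls{P}=\cls{NP}$, even if one of the two systems is a Markov chain.

  Our upper bound rests on discounting. Discounted distances are fixed
  points of contractions and can therefore be certified from below;
  making the discounting factor part of the certificate extends this to
  undiscounted distances. Discounting also changes what can be
  approximated. We give a quasi-polynomial approximation scheme for
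  discounted distances and show that its running time is essentially
  optimal under the exponential time hypothesis.
\end{abstract}

\section{Introduction}

A component of a reactive system has to work with an environment which
it does not control, and in many applications the two act at the same
time, each in ignorance of what the other is about to do.
\emph{Concurrent stochastic games} are the usual model for this
situation. Realistic instances are large, so a compositional design
process needs a criterion which tells when one component may be replaced
by another, simpler one.

Simulation and bisimulation are such criteria, but their adaptation to
concurrent games must take into account that good play is randomized.
Figure~\ref{fi:jam} gives an illustration. In state $s$, a sender picks
one of two channels while a jammer picks one to disturb. A message on
the disturbed channel arrives with probability $1/2$, and a message on
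the other one always arrives. There is also a backup channel, which
cannot be jammed but loses half of the messages. We compare this system
with the plain lossy channel $t$. The jammer can answer each single
choice of the sender so that the two systems behave alike. Yet a sender
who tosses a coin between the first two channels delivers with
probability $3/4$, so $t$ is no adequate substitute for $s$.

\begin{figure}[tp]
  \centering
  \begin{tikzpicture}[->,>=stealth',shorten >=1pt,scale=.85,transform shape]
    \tikzstyle{every state}=[shape=rectangle,rounded corners,minimum size=6mm]
    \node[state] (s) at (0,0) {$s$};
    \node[state] (so) at (2.3,.9) {ok};
    \node[state] (sl) at (2.3,-.9) {lost};
    \path (s) edge[bend left=18] node[above] {$\pi$} (so);
    \path (s) edge[bend right=18] node[below left] {$1-\pi$} (sl);
    \path (so) edge[bend left=10] (s);
    \path (sl) edge[bend right=10] (s);
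    \node[state] (t) at (3.9,0) {$t$};
    \node[state] (tk) at (6.2,.9) {ok};
    \node[state] (tl) at (6.2,-.9) {lost};
    \path (t) edge[bend left=18] node[above] {$\frac12$} (tk);
    \path (t) edge[bend right=18] node[below] {$\frac12$} (tl);
    \path (tk) edge[bend left=10] (t);
    \path (tl) edge[bend right=10] (t);
  \end{tikzpicture}
  \qquad
  \begin{tabular}[b]{l|cc}
    $\pi$ & jam 1 & jam 2 \\ \hline
    channel 1 & $1/2$ & $1$ \\
    channel 2 & $1$ & $1/2$ \\
    backup & $1/2$ & $1/2$
  \end{tabular}
  \caption{A sender playing against a jammer, and a lossy channel. The
    table gives the delivery probability $\pi$ for each pair of moves in
    $s$.}
  \label{fi:jam}
\end{figure}

A negative answer of this kind does not say how much the discrepancy
matters. De Alfaro, Majumdar, Raman and Stoelinga~\cite{AMRS08} have
therefore introduced simulation and bisimulation \emph{distances} for
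games, and characterized them by the quantitative $\mu$-calculus. The
pairs of states at distance zero form the \emph{kernel} of a distance,
which is the corresponding Boolean relation. If differences $n$ steps
ahead are discounted by $\lambda^n$, both distances from $s$ to $t$ in
our example are $\lambda/(4-3\lambda^2)$. Without discounting they are
$1$, as the advantage of the sender adds up over the rounds.

\medskip
Algorithms for these distances were studied by Chatterjee, de Alfaro,
Majumdar and Raman~\cite{CAMR10}. For turn-based games they compute the
kernels in polynomial time. For concurrent games they show that the
distances are at least as hard as the square-root-sum problem, and they
decide thresholds in exponential time, through a formula over the reals
with several quantifier alternations. They leave open whether the kernels
of concurrent games can be computed in polynomial time, and whether
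thresholds can be decided in polynomial space. To our knowledge the exact
complexity of both problems has remained unknown.

We show that deciding whether a distance exceeds a threshold is
\ER-complete, and that membership in either kernel is \AR-complete.
The lower bound holds for the promise problem of telling distance $0$
from distance $1$, so undiscounted distances cannot be usefully
approximated either. It persists if one of the two systems is a Markov
chain, and also if the game has no probabilistic transitions at all.

Our use of discounting follows the quantitative specification theory of Bauer et
al.~\cite{BFJLLT13}. They discount their refinement distance, which makes
its defining equations a contraction. They also witness upper bounds on it by
\emph{families} indexed by the remaining tolerance. We introduce a kind of family which
plays a similar role for \emph{lower} bounds. Such families are unsound without
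discounting, but they become sound and complete for the undiscounted
distance once the discounting factor is guessed along with them. This
removes all quantifier alternations. For the lower bound we widen a
system of equations by an amount too small to affect its solvability, and
let the sender of Figure~\ref{fi:jam} search for a solution.

As a second contribution, we determine how well the \emph{discounted}
distances can be approximated. For fixed discounting factor and additive
error, time $n^{O(\log n)}$ suffices, and under the exponential time
hypothesis the exponent cannot be lowered to $O((\log n)^{1-c})$ for any
$c>0$. Finally we show that probabilistic alternating simulation, a
different Boolean relation on the same games, is \AR-complete as well.

\paragraph{Related work.}

The closest earlier work is~\cite{AMRS08,CAMR10}. Membership in
\cls{PSPACE} alone can also be obtained by applying Renegar's parallel
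algorithm for a bounded number of alternations~\cite{Ren92} to the
formula of~\cite{CAMR10}; what is new in our upper bound is that it is
purely existential and matched by a lower bound. For Markov chains,
undiscounted distances were first computed through the theory of the
reals~\cite{BSW08} and later in polynomial time~\cite{CBW12}. For Markov
decision processes, the distances considered here are in
$\cls{NP}\cap\cls{coNP}$~\cite{Fu12}. Alternating simulation with pure
moves is decidable in polynomial time~\cite{AHKV98}; its probabilistic
variant~\cite{ZP10,ZP12} is discussed in Section~\ref{se:pas}.

Approaching an undiscounted value through discounted ones is classical
for stochastic games~\cite{BK76}, see~\cite{AC26} for a recent use in
complexity bounds, and the existential theory of the reals is applied to
values of concurrent games in~\cite{EY08}. The replacement of equations
by strict inequalities through repeated squaring follows Schaefer and
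\v{S}tefankovi\v{c}~\cite{SS17}. Our approximation scheme uses the sparse
strategies of Alth\"ofer~\cite{Alt94} and Lipton and Young~\cite{LY94}.
Its lower bound adapts the birthday repetition of~\cite{AIM14}, with a
partition as in~\cite{BPR16} and a uniformity test as in~\cite{BKW15}.

\paragraph{Structure of the paper.}

Section~\ref{se:games} recalls game structures, and
Section~\ref{se:dist} defines the distances and characterizes them by
separation families. The completeness results are proved in
Section~\ref{se:complex}. Section~\ref{se:approx} gives the approximation
scheme and Section~\ref{se:limit} the matching lower bound.
Section~\ref{se:pas} treats probabilistic alternating simulation.

\section{Concurrent Game Structures}
\label{se:games}

This section fixes the model, following~\cite{AMRS08}. The two systems to
be compared are regarded as parts of one structure.

\begin{definition}
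  A \emph{game structure} consists of a finite set $S$ of states, a
  finite set of \emph{variables} $V\colon S\to[0,1]$, nonempty finite
  sets $\Gamma_1(u)$, $\Gamma_2(u)$ of \emph{moves} of Players~1 and~2
  for each $u\in S$, and a probability distribution $\delta(u,a,b)$ on
  $S$ for all $u\in S$, $a\in\Gamma_1(u)$, $b\in\Gamma_2(u)$. It is
  \emph{deterministic} if each $\delta(u,a,b)$ is concentrated on one
  state.
\end{definition}

When a game structure is the input to an algorithm, all numbers are
rational and written in binary, and $\delta$ is listed in full. The
\emph{propositional distance} $p(u,v)=\max_V|V(u)-V(v)|$ measures the
immediately observable difference between two states.

A \emph{mixed move} is a distribution on moves, and $\delta$ is extended
bilinearly to mixed moves. For $k\colon S\to\mathbb R$ we write
$E_u^{x,y}(k)$ for the expectation of $k$ under $\delta(u,x,y)$. By the
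minimax theorem, the payoff which Player~1 can secure in one step is
\begin{equation}
  \label{eq:pre}
  \Pre(k)(u)=\max_x\min_{b\in\Gamma_2(u)}E_u^{x,b}(k)
  =\min_y\max_{a\in\Gamma_1(u)}E_u^{a,y}(k),
\end{equation}
where $x$ and $y$ range over the mixed moves of Players~1 and~2 in $u$.
The operator $\Pre$ is monotone, and $\Pre(k+c)=\Pre(k)+c$ for constant
$c$.

\section{Simulation and Bisimulation Distances}
\label{se:dist}

By a \emph{hemimetric} we mean a function $d\colon S\times S\to[0,1]$
with $d(u,u)=0$ and $d(u,w)\le d(u,v)+d(v,w)$ for all $u,v,w$.
Hemimetrics are ordered pointwise. The payoffs compatible with $d$ form
the nonempty polytope
\[
  C(d)=\{k\colon S\to[0,1]\mid k(u)-k(v)\le d(u,v)
  \text{ for all }u,v\in S\}.
\]

\begin{definition}
  For a \emph{discounting factor} $0<\lambda\le1$ and a hemimetric $d$,
  let
  \begin{align*}
    \Hsim_\lambda(d)(u,v)&=\max\Big(p(u,v),\
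    \lambda\max_{k\in C(d)}\big(\Pre(k)(u)-\Pre(k)(v)\big)\Big),\\
    \Hbis_\lambda(d)(u,v)&=\max\big(\Hsim_\lambda(d)(u,v),\
    \Hsim_\lambda(d)(v,u)\big).
  \end{align*}
  The \emph{simulation distance} $\dsim_\lambda$ and the
  \emph{bisimulation distance} $\dbis_\lambda$ are the least fixed points
  of $\Hsim_\lambda$ and $\Hbis_\lambda$.
\end{definition}

For $\lambda=1$ these are the \emph{a priori} metrics
of~\cite{AMRS08,CAMR10}. A statement in which we write $H_\lambda$ and
$d_\lambda$ without superscript applies to both versions.

\begin{lemma}
  \label{le:contr}
  $H_\lambda$ maps hemimetrics to hemimetrics. If $d\le d'+\epsilon$ for
  hemimetrics $d$, $d'$ and $\epsilon\ge0$, then $H_\lambda(d)\le
  H_\lambda(d')+\lambda\epsilon$.
\end{lemma}

\begin{proof}
  For each $k\colon S\to[0,1]$, the function $\Pre(k)(u)-\Pre(k)(v)$ of
  $(u,v)$ is at most $1$, vanishes on the diagonal and satisfies the
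  triangle inequality. These properties are kept under scaling by
  $\lambda$, transposition and maxima, and $p$ is a hemimetric. This
  shows the first claim.

  Let $k\in C(d)$ and put $k'(u)=\min_v(k(v)+d'(u,v))$. Then $0\le k'\le
  k$, and $k'\in C(d')$ by the triangle inequality. Moreover $k\le
  k'+\epsilon$, since $k(v)+d'(u,v)\ge k(v)+d(u,v)-\epsilon\ge
  k(u)-\epsilon$. Thus
  \[
    \Pre(k)(u)-\Pre(k)(v)\le\Pre(k')(u)+\epsilon-\Pre(k')(v)
  \]
  for all $u,v$, which gives the second claim. \qed
\end{proof}

Hence $H_\lambda$ is monotone and continuous, and its iterates from the
zero hemimetric increase to the least fixed point. In particular the
distances are well-defined. The next lemma says how they can be bounded
from either side.

\begin{lemma}
  \label{le:fix}
  Let $d$ be a hemimetric.
  \begin{enumerate}
  \item If $H_\lambda(d)\le d$, then $d_\lambda\le d$.
  \item If $\lambda<1$ and $d\le H_\lambda(d)$, then $d\le d_\lambda$.
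  \item $d_\lambda=\sup_{0<\mu<\lambda}d_\mu$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In the first case all iterates from zero stay below $d$. In the second,
  let $\epsilon\ge0$ be the maximum of $d-d_\lambda$. Lemma~\ref{le:contr}
  gives $d\le H_\lambda(d)\le d_\lambda+\lambda\epsilon$, so
  $\epsilon\le\lambda\epsilon$ and $\epsilon=0$.

  For $\mu\le\lambda$ we have $H_\mu\le H_\lambda\le H_\mu+\lambda-\mu$.
  By the first claim $d_\mu$ is therefore nondecreasing in $\mu$, and as
  $\mu\uparrow\lambda$ it converges to a hemimetric $d^*\le d_\lambda$.
  Letting $\mu\uparrow\lambda$ in $H_\lambda(d_\mu)\le d_\mu+\lambda-\mu$
  yields $H_\lambda(d^*)\le d^*$, whence $d_\lambda\le d^*$. \qed
\end{proof}

Note that the first claim gives $\dsim_\lambda\le\dbis_\lambda$. The
second claim does need discounting:

\begin{example}
  Let $S$ consist of two absorbing states on which all variables agree.
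  Every hemimetric is then a fixed point of $\Hsim_1$, although
  $\dsim_1=0$.
\end{example}

To check $H_\lambda(d)\le d$ one has to go through \emph{all} payoffs in
$C(d)$. The opposite inequality is shown by exhibiting \emph{one} payoff
for each pair of states. We collect such witnesses in a family, dually to
the refinement families of~\cite{BFJLLT13}.

\begin{definition}
  Let $0<\mu<1$. A \emph{$\mu$-separation family} consists of a
  hemimetric $d$ and, for each $(u,v)\in S\times S$, a payoff $k_{uv}\in
  C(d)$, a mixed move $x_{uv}$ of Player~1 in $u$ and a mixed move
  $y_{uv}$ of Player~2 in $v$. Writing
  \[
    g(u,v)=\min_{a\in\Gamma_1(v),\,b\in\Gamma_2(u)}
    \big(E_u^{x_{uv},b}(k_{uv})-E_v^{a,y_{uv}}(k_{uv})\big),
  \]
  we require for all $u,v$ that $d(u,v)\le\max(p(u,v),\mu g(u,v))$ in the
  simulation version, and $d(u,v)\le\max(p(u,v),\mu g(u,v),\mu g(v,u))$
  in the bisimulation version.
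\end{definition}

\begin{lemma}
  \label{le:family}
  For $0<\lambda\le1$ we have $d_\lambda(s,t)>r$ if and only if there are
  $\mu<\lambda$ and a $\mu$-separation family with $d(s,t)>r$.
\end{lemma}

\begin{proof}
  By the two expressions in~\eqref{eq:pre}, $g(u,v)\le
  \Pre(k_{uv})(u)-\Pre(k_{uv})(v)$, with equality when $x_{uv}$ and
  $y_{uv}$ are optimal. Thus a hemimetric $d$ can be completed to a
  $\mu$-separation family if and only if $d\le H_\mu(d)$. By
  Lemma~\ref{le:fix}, each such $d$ satisfies $d\le d_\mu\le d_\lambda$.
  Conversely, if $d_\lambda(s,t)>r$, the same lemma provides
  $\mu<\lambda$ with $d_\mu(s,t)>r$, and we can take $d=d_\mu$. \qed
\end{proof}

\section{Complexity of Computing Simulation and Bisimulation Distances}
\label{se:complex}

The class \ER{} contains the problems which reduce in polynomial time to
the truth of existential sentences over the ordered field of reals, and
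\AR{} contains their complements. It is known that
$\cls{NP}\subseteq\ER\subseteq\cls{PSPACE}$~\cite{Can88,SS17}. The
following two theorems are the main results of the paper.

\begin{theorem}
  \label{th:upper}
  Given a game structure, states $s$, $t$ and rationals $0<\lambda\le1$
  and $r$, the problems whether $d_\lambda(s,t)>r$ and whether
  $d_\lambda(s,t)\ge r$ are in \ER.
\end{theorem}

\begin{theorem}
  \label{th:lower}
  Every problem in \ER{} has a polynomial-time reduction to game
  structures with two states $s$, $t$, under which
  \begin{itemize}
  \item negative instances give $d_\lambda(s,t)=0$ for all $\lambda$;
  \item positive instances give $d_\lambda(s,t)>0$ for all $\lambda$, and
    $d_1(s,t)=1$.
  \end{itemize}
  One may require in addition that the part reachable from $t$ is a
  Markov chain, or alternatively that the game structure is
  deterministic.
\end{theorem}

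\begin{corollary}
  For every rational $0<\lambda\le1$, deciding $d_\lambda(s,t)=0$ is
  \AR-complete. For every rational $0<r<1$, deciding $d_1(s,t)>r$ and
  deciding $d_1(s,t)\ge r$ are \ER-complete. Unless $\cls{P}=\ER$, no
  polynomial-time algorithm approximates $d_1(s,t)$ with additive error
  less than $1/2$.
\end{corollary}

Both proofs use a standard consequence of quantifier elimination. All our
formulas are built from equations and inequalities of degree at most
three, with integer coefficients written in binary.

\begin{lemma}
  \label{le:gap}
  There is an integer $c_0\ge1$ such that for every existential formula
  $\Phi(\rho)$ of length $L$ with one free variable, each nonzero
  boundary point of $\{\rho\in\mathbb R\mid\Phi(\rho)\}$ has absolute
  value greater than $2^{-2^{c_0L}}$.
\end{lemma}

\begin{proof}
  By~\cite{BPR96}, $\Phi$ is equivalent to a quantifier-free formula
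  whose polynomials have integer coefficients with $2^{O(L)}$ bits. A
  boundary point is a root of one of the nonzero polynomials, as
  elsewhere all signs are locally constant. Now apply Cauchy's lower
  bound for nonzero roots. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:upper}]
  A number $\mu$ and a $\mu$-separation family are described by
  polynomially many real variables. The conditions on them form a Boolean
  combination of polynomially many constraints of degree at most three;
  here the minimum in $g$ becomes a conjunction and the maxima become
  disjunctions. By Lemma~\ref{le:family} we obtain, in polynomial time,
  an existential formula $\Phi(\rho)$ which expresses
  $d_\lambda(s,t)>r-\rho$. The strict problem is the sentence $\Phi(0)$.

  Let $L$ be the length of $\Phi$. The only boundary point of the set it
  defines is $r-d_\lambda(s,t)$, so by Lemma~\ref{le:gap},
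  $d_\lambda(s,t)\ge r$ holds if and only if $\Phi(2^{-2^{c_0L}})$ does.
  This number is defined by the equations $2\rho_0=1$ and
  $\rho_{i+1}=\rho_i^2$ for $i<c_0L$. \qed
\end{proof}

For the lower bound we generalize the example from the introduction. A
\emph{table} $T$ consists of nonempty finite sets $A$ of rows, $B$ of
columns and $O$ of outcomes, a distribution $\nu$ on $O$, and
distributions $\delta_{ab}$ on $O$ for $a\in A$, $b\in B$. For
$\kappa\colon O\to\mathbb R$ let
\[
  \adv(\kappa)=\max_x\min_{b\in B}\sum_{a\in A}x(a)\,
  (\delta_{ab}-\nu)\cdot\kappa,
  \qquad
  \Delta(T)=\max_{\kappa\in[0,1]^O}\adv(\kappa),
\]
where $x$ ranges over distributions on $A$ and the dot is the scalar
product. We call $\Delta(T)\in[0,1]$ the \emph{advantage} of $T$. Note
that $\adv$ is positively homogeneous and does not change when a constant
is added to $\kappa$.

The game structure $G_T$ has states $s$, $t$ and two copies $o^s$, $o^t$
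of each $o\in O$. For each $o$ there is a variable which is $1$ on $o^s$
and $o^t$ and $0$ elsewhere. In $s$, Player~1 has moves $A\cup\{*\}$ and
Player~2 has moves $B$. The moves $(a,b)$ lead to $o^s$ with probability
$\delta_{ab}(o)$, and the moves $(*,b)$ lead to $o^s$ with probability
$\nu(o)$. In all other states both players have a single move: $t$ goes
to $o^t$ with probability $\nu(o)$, $o^s$ goes to $s$, and $o^t$ goes to
$t$. Figure~\ref{fi:jam} shows such a structure, with the backup channel
as $*$ and with advantage $1/4$.

\begin{lemma}
  \label{le:table}
  Let $\Delta=\Delta(T)$. In $G_T$ we have
  $\dsim_\lambda(s,t)=\dbis_\lambda(s,t)=\theta$, where $\theta=0$ if
  $\Delta=0$, and otherwise
  \[
    \theta=\frac{\lambda\Delta}{1-\lambda^2+\lambda^2\Delta}.
  \]
\end{lemma}

\begin{proof}
  Let $\varphi(z)=\lambda(\lambda z+(1-\lambda z)\Delta)$. Then
  $\theta\in[0,1]$ is the least $z\ge0$ with $\varphi(z)\le z$, and
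  $\varphi(\theta)=\theta$. For a payoff $k$ write $k^s(o)=k(o^s)$ and
  $k^t(o)=k(o^t)$. As $*$ yields $\nu\cdot k^s$ against every column,
  \begin{equation}
    \label{eq:pretable}
    \Pre(k)(s)=\nu\cdot k^s+\max(0,\adv(k^s)),\qquad
    \Pre(k)(t)=\nu\cdot k^t.
  \end{equation}
  The propositional distance between distinct states is $0$ on the pairs
  $\{s,t\}$ and $\{o^s,o^t\}$, and $1$ on all others.

  We first show $\dsim_\lambda(s,t)\ge\theta$. Let $d=\dsim_\lambda$,
  $z=d(s,t)$ and $e=\lambda z$. The payoff $u\mapsto d(u,t)$ lies in
  $C(d)$, hence $d(o^s,o^t)\ge e$ for all $o$. Choose $\kappa\in[0,1]^O$
  with $\adv(\kappa)=\Delta$, and define $k$ by
  \[
    k^s=e+(1-e)\kappa,\qquad k^t=(1-e)\kappa,\qquad k(s)=k(t)=0.
  \]
  Then $k\in C(d)$, because $d\ge p$ and $k(o^s)-k(o^t)=e$.
  By~\eqref{eq:pretable}, $\Pre(k)(s)-\Pre(k)(t)=e+(1-e)\Delta$. Thus
  $z\ge\varphi(z)$ and $z\ge\theta$.

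  To show $\dbis_\lambda(s,t)\le\theta$, let now $e=\lambda\theta$, and
  let $d$ be the symmetric hemimetric which is $\theta$ on $\{s,t\}$, $e$
  on each $\{o^s,o^t\}$ and $1$ on all other pairs of distinct states. By
  Lemma~\ref{le:fix} it suffices to check $\Hbis_\lambda(d)\le d$, and
  only the first two kinds of pairs need attention. Let $k\in C(d)$. For
  $\{o^s,o^t\}$ we have $\lambda|k(s)-k(t)|\le e$ as required. Next,
  \[
    \Pre(k)(t)-\Pre(k)(s)\le\nu\cdot(k^t-k^s)\le e.
  \]
  For the other direction put $\kappa=\min(k^t,1-e)$. Then
  $k^s\le\kappa+e$, $k^t\ge\kappa$ and $\adv(\kappa)\le(1-e)\Delta$. Since
  $\Pre$ is monotone, \eqref{eq:pretable} gives
  \[
    \Pre(k)(s)-\Pre(k)(t)\le
    \big(\nu\cdot\kappa+(1-e)\Delta+e\big)-\nu\cdot\kappa=e+(1-e)\Delta.
  \]
  Hence $\Hbis_\lambda(d)(s,t)\le\varphi(\theta)=\theta$. The lemma
  follows from $\dsim_\lambda\le\dbis_\lambda$. \qed
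\end{proof}

It remains to make positivity of the advantage hard. We start from the
following result.

\begin{lemma}[\cite{AAM22}]
  \label{le:inv}
  It is \ER-complete to decide whether a system of equations of the forms
  $\xi_i=1$, $\xi_i+\xi_j=\xi_l$ and $\xi_i\xi_j=1$ has a solution with
  all variables in $[1/2,2]$.
\end{lemma}

\begin{lemma}
  \label{le:bilinear}
  From a system $\mathcal E$ as in Lemma~\ref{le:inv} one can compute in
  polynomial time a table $T$ such that $\Delta(T)>0$ if and only if
  $\mathcal E$ has a solution. All probabilities in $T$ are multiples of
  $1/(5|O|)$.
\end{lemma}

\begin{proof}
  We may assume that there is at least one equation. The \emph{widening}
  $\mathcal E^{+\rho}$ asks for values in $[1/2-\rho,2+\rho]$ at which
  the two sides of each equation differ by at most $\rho$. By
  compactness, the $\rho$ for which it is solvable form a closed ray
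  $[\rho_0,\infty)$, and $\rho_0=0$ if and only if $\mathcal E$ is
  solvable. Let $L$ be the length of an existential formula for this ray
  and $N=c_0L+1$. By Lemma~\ref{le:gap},
  \begin{equation}
    \label{eq:small}
    \rho_0<4\cdot2^{-2^N}\quad\text{implies}\quad\rho_0=0.
  \end{equation}

  Consider the following strict inequalities in nonnegative unknowns
  $\xi_i$, $\epsilon_0,\dots,\epsilon_N$ and real unknowns $\xi_i'$,
  $\epsilon_0',\dots,\epsilon_N'$, for all applicable $i$ and $j$:
  \begin{gather*}
    2\epsilon_0<1,\quad 2\epsilon_0'<1,\quad \epsilon_j'>0,\quad
    \epsilon_{j+1}<\epsilon_j\epsilon_j',\quad
    \epsilon_{j+1}'<\epsilon_j\epsilon_j',\\
    1-2\epsilon_N<2\xi_i,\quad \xi_i<2+\epsilon_N,\quad
    |\xi_i-\xi_i'|<\epsilon_N.
  \end{gather*}
  For each equation of $\mathcal E$ add, according to its form,
  \[
    |\xi_i-1|<\epsilon_N,\qquad|\xi_i+\xi_j-\xi_l|<\epsilon_N
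    \qquad\text{or}\qquad|\xi_i\xi_j'-1|<\epsilon_N.
  \]
  A solution of $\mathcal E$ extends to a solution of these inequalities
  by $\xi'=\xi$ and $\epsilon_j=\epsilon_j'=3^{-3^j}$. Conversely, any
  solution of the inequalities has $\epsilon_j,\epsilon_j'<2^{-2^j}$ by
  induction. For each product equation it satisfies
  \[
    |\xi_i\xi_j-1|\le|\xi_i\xi_j'-1|+\xi_i|\xi_j-\xi_j'|<4\epsilon_N.
  \]
  So $\xi$ solves $\mathcal E^{+4\epsilon_N}$, and $\mathcal E$ is
  solvable by~\eqref{eq:small}.

  Split each inequality with an absolute value into two, and write all
  of them as $f>0$. Every monomial contains at most one unprimed and at
  most one primed unknown. Introduce an unprimed unknown $h\ge0$ and a
  primed unknown $h'$, multiply each monomial by $h$ if it lacks an
  unprimed factor and by $h'$ if it lacks a primed one, and add the
  inequality $hh'>0$. This does not affect solvability: the last
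  inequality forces $h,h'>0$, and we may then rescale to $h=h'=1$. The
  result is a bilinear system
  \begin{equation}
    \label{eq:bilinear}
    \sum_{a\in A}\sum_{o\in O'}c_{abo}X_aY_o>0\quad(b\in B),\qquad
    X\in\mathbb R_{\ge0}^A,\quad Y\in\mathbb R^{O'},
  \end{equation}
  with integer coefficients and $\sum_{a,o}|c_{abo}|\le5$ for each $b$.

  Let $O=O'\cup\{\bot\}$ and $c_{ab\bot}=-\sum_{o\in O'}c_{abo}$. Take
  $\nu$ uniform on $O$ and $\delta_{ab}(o)=(5+c_{abo})/(5|O|)$. These are
  probability distributions, and
  \[
    (\delta_{ab}-\nu)\cdot\kappa=\frac1{5|O|}\sum_{o\in O'}c_{abo}
    \big(\kappa(o)-\kappa(\bot)\big).
  \]
  Thus any $x$ and $\kappa$ which witness $\Delta(T)>0$ give a solution
  $X=x$, $Y_o=\kappa(o)-\kappa(\bot)$ of~\eqref{eq:bilinear}. Conversely,
  a solution can be scaled so that $X$ is a distribution and $|Y_o|\le
  1/2$ for all $o$. Then $x=X$, $\kappa(\bot)=1/2$ and
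  $\kappa(o)=1/2+Y_o$ witness $\Delta(T)>0$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:lower}]
  Lemmas~\ref{le:table} to~\ref{le:bilinear} give the reduction, and the
  part of $G_T$ reachable from $t$ is a Markov chain.

  To obtain a deterministic structure instead, let $M=5|O|$. For each
  $u$, $a$, $b$ choose a map $\pi_{uab}\colon\mathbb Z/M\mathbb Z\to S$
  which takes each value $v$ exactly $M\delta(u,a,b)(v)$ times. Replace
  the moves $a$ and $b$ by pairs $(a,i)$ and $(b,j)$ with $i,j\in\mathbb
  Z/M\mathbb Z$, leading to $\pi_{uab}(i+j)$. A player who picks the index
  uniformly, independently of the original move, reproduces the original
  transition probabilities whatever index the opponent picks. Hence both
  players can still secure the value~\eqref{eq:pre}, so $\Pre$ and the
  distances are unchanged. \qed
\end{proof}

In the setting of~\cite{BFJLLT13} the modal refinement distance has short
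certificates from both sides. By the two theorems, existential
certificates of polynomial size for \emph{upper} bounds on our distances
would imply $\ER=\AR$.

\section{Approximation}
\label{se:approx}

The gap between $0$ and $1$ in Theorem~\ref{th:lower} arises because a
tiny advantage is repeated without loss. Discounting prevents this, and
approximation then becomes much easier than exact computation. We begin
with a single step of the fixed point iteration.

\begin{lemma}
  \label{le:step}
  Given a game structure, a rational $\lambda$, a rational hemimetric $d$
  and a number $\eta$ whose inverse is a positive integer, one can
  compute a hemimetric $d'$ whose values are multiples of $\eta$ and
  which satisfies $H_\lambda(d)\le d'\le H_\lambda(d)+6\eta$. The running
  time is $n^{O(\eta^{-2}\log n)}$ for inputs of size $n$.
\end{lemma}

\begin{proof}
  Let $m$ bound the number of moves of a player in a state, and let
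  $\ell=\lceil\ln(2m)/(2\eta^2)\rceil$. Call a mixed move \emph{sparse} if
  it is the average of $\ell$ moves, with repetitions allowed. Fix states
  $u$, $v$. For each of the at most $m^{2\ell}$ pairs of a sparse move $x$
  of Player~1 in $u$ and a sparse move $y$ of Player~2 in $v$, solve the
  linear program
  \[
    \text{maximize }z\text{ subject to }k\in C(d)\text{ and }
    z\le E_u^{x,b}(k)-E_v^{a,y}(k)\text{ for all }a,b.
  \]
  Let $z(u,v)$ be the largest of the optima, and let $k^*\in C(d)$
  maximize $\Pre(k)(u)-\Pre(k)(v)$, with maximum $z^*$. Then $z(u,v)\le
  z^*$ by~\eqref{eq:pre}.

  Draw $\ell$ independent samples from an optimal mixed move for $k^*$ in
  $u$, and let $x$ be their average. By Hoeffding's inequality, for each
  $b$ the probability that $E_u^{x,b}(k^*)<\Pre(k^*)(u)-\eta$ is at most
  $\exp(-2\ell\eta^2)\le1/(2m)$. So some sparse $x$ loses at most $\eta$
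  against all $b$. The same holds for Player~2 in $v$, whence $z(u,v)\ge
  z^*-2\eta$.

  Insert the numbers $z(u,v)$ for the inner maxima in the definition of
  $H_\lambda(d)$, and round down to multiples of $\eta$. This gives a
  function $e$ with $H_\lambda(d)-3\eta\le e\le H_\lambda(d)$, which need
  not be a hemimetric. We repair it by widening: let $d'(u,u)=0$ and
  $d'(u,v)=\min(1,e(u,v)+6\eta)$ for $u\ne v$. The triangle inequality
  for $H_\lambda(d)$ gives
  \[
    e(u,w)+6\eta\le\big(e(u,v)+6\eta\big)+\big(e(v,w)+6\eta\big),
  \]
  and truncating these nonnegative numbers at $1$ preserves the
  inequality. Hence $d'$ is a hemimetric with the stated bounds. \qed
\end{proof}

\begin{theorem}
  \label{th:qptas}
  Given a game structure and rationals $0<\lambda<1$ and $0<\epsilon<1$,
  of total size $n$, one can compute $d_\lambda$ with additive error at
  most $\epsilon$ in time $n^{O((1-\lambda)^{-2}\epsilon^{-2}\log n)}$.
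\end{theorem}

\begin{proof}
  Let $1/\eta=\lceil12/((1-\lambda)\epsilon)\rceil$. Let $d^0$ be $1$ on
  all pairs of distinct states, and obtain $d^{i+1}$ from $d^i$ by
  Lemma~\ref{le:step}. As all values are multiples of $\eta$, the numbers
  do not grow. By Lemma~\ref{le:contr} and induction,
  \[
    d_\lambda\le d^i\le d_\lambda+\lambda^i+\frac{6\eta}{1-\lambda}.
  \]
  The error is at most $\epsilon$ after
  $\lceil\ln(2/\epsilon)/(1-\lambda)\rceil$ steps. \qed
\end{proof}

\section{Limitations of Approximation}
\label{se:limit}

We now show that the logarithm in the exponent of
Theorem~\ref{th:qptas} is essentially necessary. The \emph{exponential
  time hypothesis} (ETH) is equivalent to the statement that
satisfiability of 3-CNF formulas with $m$ clauses requires time
$2^{\Omega(m)}$~\cite{IPZ01}. We need the PCP theorem in the following
form.

\begin{lemma}[\cite{Din07}, see also~\cite{AIM14}]
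  \label{le:pcp}
  There are a rational $0<\alpha\le1$, an integer $q$ and a
  polynomial-time map from 3-CNF formulas with $m$ clauses to 3-CNF
  formulas with $N=m(\log m)^{O(1)}$ clauses, in which each variable
  occurs in at most $q$ clauses, with the following property. The image
  of a satisfiable formula is satisfiable, and in the image of an
  unsatisfiable formula every assignment falsifies at least $\alpha N$
  clauses.
\end{lemma}

\begin{lemma}
  \label{le:birthday}
  There is a constant $\gamma>0$ such that from each image formula in
  Lemma~\ref{le:pcp} one can compute, in time $2^{O(\sqrt N)}$, a table
  $T$ with $\Delta(T)\ge\gamma/8$ if the formula is satisfiable and
  $\Delta(T)\le(1-2\gamma)\gamma/8$ otherwise.
\end{lemma}

\begin{proof}
  Let $K=\lceil\sqrt N\rceil$, $h=9q+3$ and $\gamma=\alpha/(16h)$. An
  \emph{occurrence} is a clause together with one of its variables. Split
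  the variables into $K$ groups of size at most $3K$; each group is
  involved in at most $3qK$ occurrences. Then distribute the clauses one
  by one over $K$ clause groups. At any time, a given variable group
  shares more than $9q$ occurrences with fewer than $K/3$ clause groups.
  So the next clause can be put into a group which shares at most $9q$
  occurrences with each variable group that the clause meets. In the end,
  any clause group and variable group share at most $h$ occurrences. In
  particular a clause group has at most $hK$ clauses.

  An \emph{answer} of a variable group is an assignment to its variables.
  An answer of a clause group selects, separately for each of its
  clauses, a satisfying assignment to the variables of that clause. Each
  group has $2^{O(K)}$ answers. To each pair of a clause group and a
  variable group we attach exactly $h$ \emph{checks}: one for each shared
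  occurrence, and dummy checks for the rest. An answer $a$ of either
  group assigns a bit $a(z)$ to such a check $z$, namely the value it
  gives to the occurrence, or $0$ for a dummy. The set $Z$ of checks has
  size $hK^2\le4hN$, and each of the $2K$ groups takes part in $hK$
  checks.

  A \emph{profile} chooses one answer for each group. If the formula is
  satisfiable, then in some profile the two bits agree on every check.
  Otherwise the assignment chosen by the variable groups falsifies at
  least $\alpha N$ clauses, each of which causes a disagreement. Hence
  every profile then disagrees on at least $4\gamma|Z|$ checks.

  The outcomes of $T$ are $O=(Z\times\{0,1\})\cup\{\oplus,\ominus\}$. Let
  $\upsilon$ be uniform on $Z\times\{0,1\}$, write $1_o$ for the
  distribution concentrated on $o$, and let
  $\nu=\frac12\upsilon+\frac141_\oplus+\frac141_\ominus$. The rows are the
  pairs $(g,a)$ of a group and one of its answers. Let $\sigma_{g,a}$ be
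  uniform on the $hK$ outcomes $(z,a(z))$ for the checks $z$ of $g$. There
  is a main column $0$ and a column for each set $R$ of groups, with
  \begin{align*}
    \delta_{(g,a),0}&=\nu+\tfrac\gamma4(\sigma_{g,a}-\upsilon),\\
    \delta_{(g,a),R}&=\nu+\tfrac18\big(\gamma+\tfrac{|R|}{2K}-[g\in R]\big)
    (1_\oplus-1_\ominus),
  \end{align*}
  where $[g\in R]$ is $1$ if $g\in R$ and $0$ otherwise. These are
  distributions since $\gamma\le1$, and $T$ can be computed in time
  $2^{O(K)}$.

  For a distribution $x$ on rows, let $w$ be its marginal on groups and
  $\sigma_x=\sum x(g,a)\sigma_{g,a}$. For $\kappa\in[0,1]^O$, the terms in
  the definition of $\adv(\kappa)$ which belong to the columns $0$ and $R$
  are
  \[
    \tfrac\gamma4(\sigma_x-\upsilon)\cdot\kappa\qquad\text{and}\qquad
    \tfrac18\big(\gamma+\tfrac{|R|}{2K}-w(R)\big)
    \big(\kappa(\oplus)-\kappa(\ominus)\big).
  \]
  Identify a profile with the distribution $x$ which is uniform on its
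  $2K$ rows. If it disagrees on $z$, then $\sigma_x$ equals $\upsilon$ on
  $(z,0)$ and $(z,1)$. If it agrees on $z$, then $\sigma_x$ is $1/|Z|$ on
  one of these outcomes and $0$ on the other. So the maximum of
  $(\sigma_x-\upsilon)\cdot\kappa$ over $\kappa$ is half the fraction of
  checks on which the profile agrees.

  If the formula is satisfiable, take a profile which agrees everywhere
  and a maximizing $\kappa$ with $\kappa(\oplus)=1$, $\kappa(\ominus)=0$.
  All columns then yield $\gamma/8$.

  If it is not, let $x$ and $\kappa$ be arbitrary, and let
  $\tau=\max_R(w(R)-|R|/(2K))$ be the total variation distance of $w$
  from the uniform distribution. Suppose first that $\tau\ge\gamma$. The
  factor $\gamma+|R|/(2K)-w(R)$ is then at most $0$ for a maximizing $R$,
  and it is positive for $R=\emptyset$. One of these two columns yields
  at most $0$. If $\tau<\gamma$, then moving mass $\tau$ turns $x$ into a
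  distribution with uniform marginal, and every such distribution is a
  convex combination of profiles. Hence
  $(\sigma_x-\upsilon)\cdot\kappa\le(1-4\gamma)/2+\gamma$, and column $0$
  yields at most $(1-2\gamma)\gamma/8$. \qed
\end{proof}

\begin{theorem}
  \label{th:eth}
  Assume ETH. For every rational $0<\lambda<1$ there is $\epsilon>0$ such
  that for no $c>0$ can $d_\lambda(s,t)$ be computed with additive error
  $\epsilon$ in time $n^{O((\log n)^{1-c})}$. This holds even if the part
  reachable from $t$ is a Markov chain.
\end{theorem}

\begin{proof}
  For $\lambda<1$, the distance $\theta$ in Lemma~\ref{le:table} is a
  strictly increasing function of $\Delta$. Let $\epsilon$ be a third of
  the difference between its values at $\gamma/8$ and
  $(1-2\gamma)\gamma/8$. By Lemmas~\ref{le:pcp} and~\ref{le:birthday}, an
  approximation with error $\epsilon$ in $G_T$, a structure of size
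  $n=2^{O(\sqrt N)}$, decides satisfiability of a formula with $m$
  clauses. We may assume $c\le1$, and the total time would then be
  $2^{O(N^{1-c/2})}=2^{o(m)}$. \qed
\end{proof}

\section{Probabilistic Alternating Simulation}
\label{se:pas}

There is a second way to compare concurrent games, in which moves are
matched before a payoff is chosen. It is called \emph{a posteriori}
in~\cite{AMRS08}; for the Boolean relation see also~\cite{ZP10}.

\begin{definition}
  \label{de:pas}
  A relation $R\subseteq S\times S$ is a \emph{probabilistic alternating
    simulation} if every $(u,v)\in R$ satisfies $p(u,v)=0$ and the
  following \emph{transfer condition}. For each mixed move $x$ of
  Player~1 in $u$ there is a mixed move $x'$ of Player~1 in $v$, such
  that for each mixed move $y'$ of Player~2 in $v$ there is a mixed move
  $y$ of Player~2 in $u$ for which $\delta(u,x,y)$ and $\delta(v,x',y')$
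  are the two marginals of a distribution on $R$.
\end{definition}

\begin{theorem}
  \label{th:pas}
  Deciding whether $(s,t)$ belongs to some probabilistic alternating
  simulation is \AR-complete.
\end{theorem}

\begin{proof}
  For hardness consider $G_T$, and view $\delta(s,x,y)$ as a distribution
  on $O$. If a simulation contains $(s,t)$, then for each $x$ there is $y$
  with $\delta(s,x,y)=\nu$, because copies of different outcomes are never
  related. Conversely, this condition makes
  $\{(s,t)\}\cup\{(o^s,o^t)\mid o\in O\}$ a simulation. The condition
  fails if and only if, for some $x$, a hyperplane strictly separates
  $\nu$ from the convex hull of the $\delta(s,x,b)$. After scaling and
  adding a constant, its normal vector lies in $[0,1]^O$, so failure is
  equivalent to $\Delta(T)>0$. Now apply Lemmas~\ref{le:inv}
  and~\ref{le:bilinear}.

  For the upper bound, note that the transfer condition is monotone in
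  $R$. Hence $(s,t)$ is in no simulation if and only if there are
  relations $R_0\supseteq\dots\supseteq R_{|S|^2}\not\ni(s,t)$, with
  $R_0=\{(u,v)\mid p(u,v)=0\}$, such that each pair in $R_i\setminus
  R_{i+1}$ violates the transfer condition for $R_i$. Represent these
  relations by variables with values $0$ and $1$.

  In the transfer condition it suffices to consider pure $y'$, as the
  responses $y$ and the distributions on $R$ can be mixed accordingly.
  For fixed $x$, the rest of the condition is then a system of linear
  constraints on $x'$ and, for each $b\in\Gamma_2(v)$, on a mixed move
  $y_b$ and a distribution $\omega_b$ on $S\times S$ which is bounded by
  the indicator function of $R_i$. Its coefficients are affine in $x$ and
  in the variables for $R_i$. By Farkas' lemma, infeasibility of this
  system is expressed by an existential formula of polynomial size. So
  the complement of our problem is in \ER. \qed
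\end{proof}

Zhang and Pang~\cite{ZP12} report a polynomial-time algorithm for a
relation of this kind. For the relation of Definition~\ref{de:pas},
Theorem~\ref{th:pas} excludes such an algorithm unless $\cls{P}=\ER$. The
difficulty lies in the first quantifier: Figure~\ref{fi:jam} shows that,
in contrast to $y'$, the move $x$ cannot be assumed to be pure.

\section{Conclusion and Further Work}

We have shown that threshold problems for the simulation and bisimulation
distances of concurrent stochastic games are \ER-complete, and that their
kernels are \AR-complete. The polynomial-time algorithms for the kernels
of turn-based games therefore do not extend to simultaneous moves unless
$\cls{P}=\cls{NP}$. Discounting has played two roles. It provides
certificates for lower bounds even on the undiscounted distances, and it
makes approximation possible in quasi-polynomial time, which is
essentially optimal under ETH.

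Our reductions use many moves in a single state, and it would be useful
to know the complexity when the number of moves is bounded. We have
treated only the Boolean form of the a posteriori notion, and not the
associated distance. Nor do our results address the further question
of~\cite{CAMR10} whether the undiscounted distances of turn-based games
can be approximated in polynomial time.

\end{document}
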